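\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\FU}{\mathrm{FU}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\HT}{\mathsf{HT}}
\newcommand{\IPT}{\mathsf{IPT}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\ADS}{\mathsf{ADS}}
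\newcommand{\COH}{\mathsf{COH}}
\newcommand{\scred}{\leq_{\text{\upshape sc}}}
\newcommand{\socred}{\leq_{\text{\upshape soc}}}
\newcommand{\nsocred}{\nleq_{\text{\upshape soc}}}

\begin{document}

\title[Hindman's theorem and Ramsey's theorem]{Strong reductions between Hindman's theorem and Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Hindman's finite sums theorem, $\HT$, and Ramsey's theorem are incomparable under strong computable reducibility. This answers two questions of Carlucci, Ko{\l}odziejczyk, Lepore, and Zdanowski. In one direction, $\HT$ for two colors is not reducible to Ramsey's theorem for exactly large sets, or even to the Galvin--Prikry theorem. In the other, neither $\RT^2_2$ nor $\IPT^3_2$ is reducible to $\HT$ with any number of colors, although both $\COH$ and $\SRT^2_2$ are. The separations hold even if the forward map of the reduction is allowed to be arbitrary. The proofs extend Dzhafarov's tree labeling method to labels in Cantor space and to block sequences, and combine it with a notion of largeness defined from minimal idempotent ultrafilters.
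\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics places Hindman's theorem between two forms of Ramsey's theorem. Blass, Hirst, and Simpson~\cite{BHS} showed that it implies $\ACA_0$ and is provable in $\ACA_0^+$. Over $\RCA_0$, the first of these systems is equivalent to Ramsey's theorem for triples, and the second, by work of Carlucci and Zdanowski~\cite{CZ}, to Ramsey's theorem for exactly large sets. Both of the resulting implications are indirect. Each uses one theorem to build Turing jumps, and then uses the jumps to carry out a proof of the other. It is natural to ask for a direct argument, which turns a coloring of one kind into a coloring of the other and reads a solution to the first off a solution to the second. We show that there is no such argument in either direction. For background we refer to Dzhafarov and Mummert~\cite{DM}, and for recent work on the strength of Hindman's theorem to Liu and Patey~\cite{LP}.

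\subsection{Strong reductions}

We regard each theorem as a problem, with a class of instances and, for each instance, a class of solutions. The following notions make precise what is meant above by a direct argument.

\begin{definition}
Let $\mathsf{P}$ and $\mathsf{Q}$ be problems.
\begin{enumerate}
\item We write $\mathsf{Q} \scred \mathsf{P}$ (\emph{strong computable reducibility}) if each instance $X$ of $\mathsf{Q}$ computes an instance of $\mathsf{P}$ all of whose solutions compute a solution to $X$.
\item We write $\mathsf{Q} \socred \mathsf{P}$ (\emph{strong omniscient computable reducibility}) if for each instance $X$ of $\mathsf{Q}$ there is an instance of $\mathsf{P}$, of any complexity, all of whose solutions compute a solution to $X$.
\end{enumerate}
\end{definition}

\noindent The first notion is from Dzhafarov~\cite{Dzh15}, and the second was named by Monin and Patey~\cite{MP}. The first implies the second, so a failure of $\socred$ is the stronger result. As in~\cite{Dzh16,MP}, an instance of a partition theorem is a coloring over all of the integers. This convention matters. If an instance could also prescribe an infinite set containing the solution, one could prescribe a set all of whose infinite subsets compute $X$, and $\scred$ would collapse to ordinary computable reducibility.

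\subsection{Ramsey's theorem and Hindman's theorem}

The principle $\RT^n_k$ says that every $c : [\omega]^n \to k$ is constant on $[H]^n$ for some infinite set $H$. We need one weakening of it, due to Dzhafarov and Hirst~\cite{DH}, and one strengthening, which goes back to Pudl\'ak and R\"odl~\cite{PR}. A finite set $s$ is \emph{exactly large} if $|s| = \min s + 1$.

\begin{statement}[$\IPT^n_k$]
For every $c : [\omega]^n \to k$ there are infinite sets $Y_0,\ldots,Y_{n-1}$ such that $c$ is constant on the increasing tuples in $Y_0 \times \cdots \times Y_{n-1}$.
\end{statement}

\begin{statement}[$\RT^{!\omega}_2$]
Every $2$-coloring of the exactly large subsets of $\omega$ is constant on the exactly large subsets of some infinite set.
\end{statement}

Let $\N$ be the set of positive integers. For $Y \subseteq \N$, let $\FS(Y)$ be the set of sums of non-empty finite subsets of $Y$. Hindman's theorem~\cite{Hindman} is the following.

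\begin{statement}[$\HT_k$]
Every $c : \N \to k$ is constant on $\FS(Y)$ for some infinite $Y \subseteq \N$.
\end{statement}

\noindent We write $\HT$ for $\forall k\,\HT_k$, and $\HT^{\leq n}_k$ for the weakening of $\HT_k$ to sums of at most $n$ terms.

Carlucci~\cite{Car18} derived $\IPT^2_k$ directly from a weak form of Hindman's theorem, and Carlucci, Ko{\l}odziejczyk, Lepore, and Zdanowski~\cite{CKLZ} showed that $\IPT^2_2 \scred \HT^{\leq 2}_4$. The latter authors then asked the following in~\cite[Section 6]{CKLZ}.

\begin{question}[Carlucci, Ko{\l}odziejczyk, Lepore, and Zdanowski]\label{Q:CKLZ}
\
\begin{enumerate}
\item Is $\HT \scred \RT^{!\omega}_2$?
\item Is $\IPT^3_k \scred \HT^{\leq n}_\ell$ for some $n,k,\ell \geq 2$?
\end{enumerate}
\end{question}

\noindent They describe the first question as asking for a combinatorial proof of Hindman's theorem from the Pudl\'ak--R\"odl theorem. They also leave open whether $\RT^3_2 \scred \HT^{\leq 2}_4$. Carlucci~\cite{CarBlog} raised the more general problem of a level-by-level reduction of Ramsey's theorem to Hindman's, and obtained one after imposing an extra condition on the solutions to the latter.

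Both parts of Question~\ref{Q:CKLZ} have negative answers, even for $\socred$. In Section~\ref{S:HTtoRT} we show that $\HT_2$ is not reducible to any principle whose instances have solutions inside every infinite set. In Section~\ref{S:RTtoHT} we show that neither $\IPT^3_2$ nor $\RT^2_2$ is reducible to the full principle $\HT$. This determines exactly which of the principles $\RT^n_k$ and $\IPT^n_k$ reduce to Hindman's theorem. In Section~\ref{S:positive} we show that the cohesive and stable parts of $\RT^2_2$ do each reduce to it.

Two earlier results are close in spirit. Monin and Patey~\cite{MP} proved that weak weak K\"onig's lemma is not $\socred$-reducible to Ramsey's theorem. Their argument is about compact sets of solutions, and so does not apply to $\HT$. Filip\'ow, Kowitz, and Kwela~\cite{FKK} proved that the Hindman and Ramsey ideals are incomparable in the Kat\v{e}tov order, which excludes translations given by a single map between the objects being colored. Here we have to exclude every way of producing the new coloring, together with every computation from its solutions.

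Our main tool is the method introduced by Dzhafarov~\cite[Section 5]{Dzh16} for his work on $\COH$ and $\SRT^2_2$. It is now called \emph{tree labeling}, and was developed further in~\cite{DPSW,Nichols}. Section~\ref{S:labeling} gives two extensions of it, one for each direction. The second direction also needs a way of building solutions to $\HT$ that leaves room to diagonalize. For this we modify the Galvin--Glazer proof (see~\cite{HS}), replacing its single idempotent ultrafilter by a two-parameter family of them.

\subsection{Notation}

Let $\FIN$ be the set of non-empty finite subsets of $\omega$. For $s,t \in \FIN$ we write $s < t$ if $\max s < \min t$, and we put $\mu_0(s) = \min s$ and $\mu_1(s) = \max s$. A \emph{block sequence} is a sequence $b_0 < b_1 < \cdots$ in $\FIN$. Capital letters denote infinite block sequences, and $\sigma$ a finite one. Concatenation is written as juxtaposition. The set of unions of finitely many (and at least one) blocks of $B$ is denoted by $\FU(B)$.

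We identify $s \in \FIN$ with the number $\sum_{i \in s} 2^i \in \N$, and also with its characteristic function in $2^\omega$. Then $\FS(B) = \FU(B)$ for each block sequence $B$. Conversely, among any $2^m$ integers there is a non-empty subset with sum divisible by $2^m$. Applying this repeatedly to fresh elements gives the following standard fact.
\begin{equation}\label{E:blocks}
\text{Every infinite $Y \subseteq \N$ computes a block sequence $B$ with $\FU(B) \subseteq \FS(Y)$.}
\end{equation}
Finally, $W_i^X$ is the $i$th c.e.\ set relative to $X$.

\section{Two generalizations of tree labeling}\label{S:labeling}

To control the output of a computation, Dzhafarov considers the well-founded tree of finite sequences along which no output has yet appeared. He labels the terminal nodes by their outputs and propagates the labels toward the root, using the symbol $\infty$ at a node where the labels of the successors do not settle on a number. The diagonalization takes place where the label passes from $\infty$ to a number, since there the output depends on a single choice.

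\subsection{Labels in Cantor space}

One can view the label of a node as a limit, in the compact space $\omega \cup \{\infty\}$, of the labels of its successors. Our first extension takes the limits in $2^\omega$ instead.

\begin{definition}
A set $D \subseteq \N$ is \emph{slim} if its closure in $2^\omega$ is countable.
\end{definition}

\noindent Subsets and finite unions of slim sets are slim. The following lemma is a relative of the Ramsey theorems for colorings with values in a compact metric space in~\cite{BKT,Corral}.

\begin{lemma}\label{L:slim}
Let $\Gamma$ be a continuous partial function from $[\omega]^\omega$ to the discrete space $\N$, with open domain. Every infinite set $X$ has an infinite subset $X'$ such that the set of values of $\Gamma$ on $[X']^\omega$ is slim.
\end{lemma}

\begin{proof}
By the Galvin--Prikry theorem~\cite{GP}, we may shrink $X$ so that $\Gamma$ is defined either on all of $[X]^\omega$ or on none of it. In the second case we are done, so assume the first. Say that a finite set $\alpha$ \emph{decides} $\Gamma$ if $\Gamma$ is defined and constant on the infinite sets having $\alpha$ as an initial segment. Let $T$ be the tree of finite $\alpha \subseteq X$ no proper initial segment of which decides $\Gamma$. Then $T$ is well-founded. If $\alpha \in T$ decides $\Gamma$ then it is terminal, and otherwise $\alpha x \in T$ for every $x \in X$ above $\alpha$.

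Fix a non-principal ultrafilter $\mathcal{U}$ containing $X$, and define $\ell : T \to 2^\omega$ by induction on rank. For terminal $\alpha$, let $\ell(\alpha)$ be the value that $\alpha$ decides. For other $\alpha$, let $\ell(\alpha)$ be the $\mathcal{U}$-limit of the points $\ell(\alpha x)$. Now choose $x_0 < x_1 < \cdots$ in $X$ so that $\ell(\alpha x_n)$ and $\ell(\alpha)$ agree on their first $n$ bits whenever $\alpha \subseteq \{x_0,\ldots,x_{n-1}\}$ is a non-terminal node of $T$. This only asks that $x_n$ belong to finitely many sets in $\mathcal{U}$. Let $X' = \{x_n : n \in \omega\}$, and let $T'$ consist of the nodes of $T$ contained in $X'$.

As a subset of $2^\omega$, the tree $T'$ is closed. Indeed, all finite initial segments of a limit of nodes belong to $T'$, so by well-foundedness the limit is itself a node. Moreover, $\ell$ is continuous on $T'$. For if $\alpha \in T'$ lies below $x_n$ and $\beta \in T'$ agrees with $\alpha$ below $x_n$, then $\beta$ is obtained from $\alpha$ by appending elements $x_m$ with $m \geq n$, and none of these steps changes the first $n$ bits of the label. Hence $\ell[T']$ is compact and countable. It contains every value of $\Gamma$ on $[X']^\omega$.
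\end{proof}

\subsection{Labels on block sequences}

Our second extension keeps the labels in $\omega \cup \{\infty\}$, but the nodes are now finite block sequences. We will see that when the label passes from $\infty$ to a number, the approximate size of that number is governed by one of the two ends of the new block.

Write $Y \leq X$ if every block of $Y$ is in $\FU(X)$. A \emph{tail} of $X$ is obtained by deleting finitely many initial blocks. Given $X_0 \geq X_1 \geq \cdots$, we can \emph{diagonalize}: by choosing one block from each $X_j$, we get an $X \leq X_0$ such that for every $j$, some tail of $X$ is $\leq X_j$. We also use the canonical form of Hindman's theorem.

\begin{theorem}[Taylor~\cite{Taylor}]\label{T:Taylor}
For every function $g$ on $\FU(X)$ there is a $Y \leq X$ such that, on $\FU(Y)$, either $g$ is constant or the relation $g(b) = g(b')$ coincides with one of the following: $\min b = \min b'$; $\max b = \max b'$; the conjunction of these two; $b = b'$.
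\end{theorem}

\noindent We then say that $g$ is \emph{canonical} on $Y$. This property passes to every $Y' \leq Y$.

For $i,k \in \omega$ and $B = \seq{b_0,b_1,\ldots}$, let $\Gamma_{i,k}(B)$ be the first number greater than $\max b_k$ to be enumerated into $W_i^B$. It is defined whenever $W_i^B$ is infinite. Write $\Gamma_{i,k}(\sigma) = w$ if this computation halts with output $w$ after consulting only the blocks of $\sigma$. For a block sequence $E = \seq{e_0,e_1,\ldots}$ and $s \in \FIN$, let $e_s = \bigcup_{n \in s} e_n$.

\begin{lemma}\label{L:labels}
There are a block sequence $E$, a function $\lambda : \omega \to \omega$, and labelings $\ell_{i,k}$ of the finite block sequences by elements of $\omega \cup \{\infty\}$, such that the following hold for all $i$, $k$, and $\sigma$, with $\ell = \ell_{i,k}$.
\begin{enumerate}
\item If $\Gamma_{i,k}(\sigma) = w$ then $\ell(\sigma) = w$.
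\item If $|\sigma| = k$ then $\ell(\sigma) = \infty$.
\item There is a number $N = N(i,k,\sigma)$, with $e_N$ above the blocks of $\sigma$, for which one of the following holds:
\begin{enumerate}
\item $\ell(\sigma e_s) = \ell(\sigma)$ for all $s$ with $\min s \geq N$;
\item $\ell(\sigma) = \infty$, and there is an $\epsilon < 2$ such that for all $s$ with $\min s \geq N$, the label $\ell(\sigma e_s)$ is finite and $\lambda(\ell(\sigma e_s)) = \mu_\epsilon(s)$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\noindent In case (3b), we call $\sigma$ \emph{$\epsilon$-critical} for $\seq{i,k}$.

\begin{proof}
Say that $Y$ \emph{accepts} $w$ for the triple $\seq{i,k,\sigma}$ if $Y$ lies above $\sigma$ and $\Gamma_{i,k}(\sigma B) = w$ for all $B \leq Y$. This passes to every $Y' \leq Y$. We omit $i$ and $k$ when they are understood.

\medskip
\emph{Defining the labels.} List all the triples, and define $X_0 \geq X_1 \geq \cdots$ starting from any $X_0$. If some $Y \leq X_j$ accepts some $w$ for the $j$th triple $\seq{i,k,\sigma}$, let $X_{j+1}$ be such a $Y$ and let $\ell_{i,k}(\sigma) = w$. Otherwise, let $X_{j+1} = X_j$ and $\ell_{i,k}(\sigma) = \infty$. Diagonalize to obtain $X$. For every triple and every $w \in \omega$, we have
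\begin{equation}\label{E:accept}
\begin{split}
\ell(\sigma) = w &\iff \text{some tail of $X$ accepts $w$ for $\sigma$}\\
&\iff \text{some $Y \leq X$ accepts $w$ for $\sigma$}.
\end{split}
\end{equation}
The forward implications are clear. Conversely, suppose $Y \leq X$ accepts $w$ for the $j$th triple. Some tail of $Y$ is $\leq X_{j+1} \leq X_j$. Hence the label is a number $w'$, and this tail accepts both $w$ and $w'$, so that $w = w'$.

Property (1) follows at once. For (2), note that if $|\sigma| = k$ then $\Gamma_{i,k}(\sigma B)$, when defined, exceeds the maximum of the first block of $B$. Since $Y$ has tails whose first blocks lie above any given $w$, no $Y$ accepts any $w$ for $\sigma$.

Suppose $\ell(\sigma) = w$ is finite, and let $X'$ be a tail of $X$ accepting $w$ for $\sigma$. For each $b \in \FU(X')$, the part of $X'$ above $b$ accepts $w$ for $\sigma b$, so $\ell(\sigma b) = w$. Thus (3a) will hold for $\sigma$ as long as we choose $E \leq X$.

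\medskip
\emph{Nodes labeled $\infty$.} For each triple with $\ell(\sigma) = \infty$, consider the function $g(b) = \ell(\sigma b)$, defined for all $b$ above $\sigma$. By Theorem~\ref{T:Taylor} and another diagonalization, there is an $X^* \leq X$ such that each of these countably many functions is canonical on some tail of $X^*$.

We claim that such a $g$ cannot have a constant finite value $w$ on $\FU(Y)$ for any $Y \leq X$. Suppose it does. By~\eqref{E:accept}, for each $b \in \FU(Y)$ some tail of $X$ accepts $w$ for $\sigma b$. So we can choose blocks $y_0 < y_1 < \cdots$ of $Y$ such that $\seq{y_{n+1},y_{n+2},\ldots}$ accepts $w$ for $\sigma b$ whenever $b \in \FU(y_0,\ldots,y_n)$. Given $B \leq \seq{y_0,y_1,\ldots}$, let $y_n$ be the last of these blocks contained in the first block of $B$. The rest of $B$ is then $\leq \seq{y_{n+1},y_{n+2},\ldots}$, so $\Gamma_{i,k}(\sigma B) = w$. Thus $\seq{y_0,y_1,\ldots}$ accepts $w$ for $\sigma$, contrary to~\eqref{E:accept}.

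It follows that if $g$ is constant on a tail of $X^*$ then its value there is $\infty$, and (3a) will hold for any $E \leq X^*$. Otherwise, on some tail of $X^*$, the function $g$ is of one of two types:
\begin{itemize}
\item type $0$: $g(b) = g(b')$ if and only if $\min b = \min b'$;
\item type $1$: $g(b) = g(b')$ implies $\max b = \max b'$.
\end{itemize}
For $g$ of type $\epsilon$, the value $g(b)$ determines $\mu_\epsilon(b)$. By shortening the tail, we may therefore assume that $g$ does not take the value $\infty$ on it.

\medskip
\emph{Defining $E$ and $\lambda$.} List the functions of type $0$ or $1$ as $g_0,g_1,\ldots$, with types $\epsilon_j$ and corresponding tails $Y_j$ of $X^*$. We choose blocks $e_0 < e_1 < \cdots$ of $X^*$ and numbers $0 = m_0 < m_1 < \cdots$. Given $m_n$ and the earlier blocks, let $e_n$ be a block common to all $Y_j$ with $j \leq n$, so far out that for all such $j$,
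\[
b \in \FU(Y_j) \text{ and } \mu_{\epsilon_j}(b) = \mu_{\epsilon_j}(e_n) \implies g_j(b) \geq m_n.
\]
This is possible because $\mu_{\epsilon_j}(b)$ takes only finitely many values on the $b$ with $g_j(b) < m_n$. Then let $m_{n+1} > m_n$ exceed $g_j(e_s)$ for all $j \leq n$ and all non-empty $s \subseteq [j,n]$. Finally, let $\lambda(w) = n$ when $m_n \leq w < m_{n+1}$.

Suppose $\min s \geq j$, and let $n = \mu_{\epsilon_j}(s)$. Then $g_j(e_s) \geq m_n$ by the choice of $e_n$. If $\epsilon_j = 1$ then $s \subseteq [j,n]$, and if $\epsilon_j = 0$ then $g_j(e_s) = g_j(e_n)$. In both cases $g_j(e_s) < m_{n+1}$. So $\lambda(g_j(e_s)) = \mu_{\epsilon_j}(s)$, which gives (3b).
\end{proof}

\section{Reducing $\HT$ to Ramsey's theorem}\label{S:HTtoRT}

The first part of Question~\ref{Q:CKLZ} is the easier one. By Lemma~\ref{L:slim}, the outputs of one computation can be confined to a slim set. On the other hand, $\FS(Y)$ is not slim for any infinite $Y$. Indeed, by~\eqref{E:blocks} it contains $\FU(B)$ for some block sequence $B$, and the closure of $\FU(B)$ contains the union of every non-empty set of blocks of $B$. So as long as we have colored only a slim set, every potential solution has a finite sum that we are still free to color.

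\begin{theorem}\label{T:HT}
There are a coloring $c : \N \to \omega$ and an infinite set $H$ with the following property. If $G \subseteq H$ is infinite and $Y \subseteq \N$ is an infinite $G$-c.e.\ set, then $c$ takes every value on $\FS(Y)$.
\end{theorem}

\begin{proof}
\emph{Construction.} Assign each pair $\seq{i,a} \in \omega \times \omega$ to a stage. At the start of stage $t$ we have numbers $h_0 < \cdots < h_{t-1}$, an infinite set $X_t$ above them, and a slim set $D_t$ on which $c$ has been defined. Initially, $X_0 = \omega$ and $D_0 = \emptyset$.

Suppose stage $t$ is assigned to $\seq{i,a}$, and let $h_t = \min X_t$. For $F \subseteq \{h_0,\ldots,h_t\}$ and $G' \in [\omega]^\omega$, let $\Gamma_F(G')$ be the first element of
\[
\FS\bigl(W_i^{F \cup G'} \cap \N\bigr) \setminus D_t
\]
to appear in a fixed enumeration. This is a Turing functional relative to $D_t$, so Lemma~\ref{L:slim} applies to it. Applying the lemma once for each $F$, we get an infinite $X_{t+1} \subseteq X_t \setminus \{h_t\}$ such that the set $R$ of all values of all the $\Gamma_F$ on $[X_{t+1}]^\omega$ is slim. Since $R$ is disjoint from $D_t$, we may give all its elements the color $a$. Let $D_{t+1} = D_t \cup R$.

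In the end, let $H = \{h_t : t \in \omega\}$, and give the color $0$ to any numbers left uncolored.

\medskip
\emph{Verification.} Let $G \subseteq H$ be infinite, let $Y = W_i^G \subseteq \N$ be infinite, and fix $a$. Let $t$ be the stage assigned to $\seq{i,a}$. Put $F = G \cap \{h_0,\ldots,h_t\}$ and $G' = G \setminus F$, so that $G' \subseteq X_{t+1}$. As $D_t$ is slim, it does not contain $\FS(Y)$. Hence $\Gamma_F(G')$ is defined. It belongs to $\FS(Y)$, and it received the color $a$ at stage $t$.
\end{proof}

\begin{corollary}\label{C:HT}
Let $\mathsf{P}$ be a problem such that every infinite set has an infinite subset solving any given instance of $\mathsf{P}$. Then $\HT_2 \nsocred \mathsf{P}$. In particular, $\HT_2 \nsocred \RT^{!\omega}_2$.
\end{corollary}

\begin{proof}
Every instance of $\mathsf{P}$ has an infinite solution $G \subseteq H$, and no such $G$ computes a solution to the instance $x \mapsto \min(c(x),1)$ of $\HT_2$.
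\end{proof}

\noindent The corollary covers Ramsey's theorem for all exponents and the Galvin--Prikry theorem for Borel colorings of $[\omega]^\omega$. Since $c$ omits no color on $\FS(Y)$, it also holds with $\HT_2$ replaced by the thin set version of Hindman's theorem studied by Hirschfeldt and Reitzes~\cite{HR}.

\section{Reducing Ramsey's theorem to $\HT$}\label{S:RTtoHT}

Fix $E$, $\lambda$, the labelings $\ell_{i,k}$, and the function $N$ from Lemma~\ref{L:labels}. Fix also a dense sequence $\seq{\tau_n : n \in \omega}$ in $\omega^\omega$, and for $w \in \omega$ let
\[
\rho_w = \tau_{\lambda(w)}.
\]
All our instances will be defined from the points $\rho_w$. At an $\epsilon$-critical node, adding the block $e_s$ produces an output $w$ with $\rho_w = \tau_{\mu_\epsilon(s)}$. We therefore want to build monochromatic block sequences while keeping some freedom to choose $\tau_{\min s}$ and $\tau_{\max s}$.

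This freedom is limited. We will see in Proposition~\ref{P:COH} that a single coloring can force convergence at one of the two ends. So we cannot simply fix two possibilities at each end and alternate between them. Instead, we let both ends converge, and keep in reserve so many candidates for the two limits that we can always deviate from them once more.

\subsection{Large sets}

Let $\delta\FIN$ be the space of ultrafilters on $\FIN$ that contain $\{s : \min s \geq n\}$ for every $n$. For $A \subseteq \FIN$, let $s^{-1}A = \{t \in \FIN : s < t \text{ and } s \cup t \in A\}$. With the operation
\[
A \in pq \iff \{s : s^{-1}A \in q\} \in p,
\]
the space $\delta\FIN$ is a compact Hausdorff right topological semigroup~\cite{BBH}. We use the following facts about such semigroups, from~\cite[Chapters 1 and 2]{HS}.
\begin{itemize}
\item Every left ideal contains a minimal left ideal, and every right ideal contains a minimal right ideal.
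\item Any minimal left ideal and any minimal right ideal have an idempotent in common.
\item An idempotent in a minimal left ideal is a right identity for that ideal, and an idempotent in a minimal right ideal is a left identity for that ideal.
\end{itemize}

For $\nu \in \omega^{<\omega}$ and $\epsilon < 2$, let
\[
C_\epsilon(\nu) = \{s \in \FIN : \nu \prec \tau_{\mu_\epsilon(s)}\}.
\]
By density, this set contains infinitely many singletons. Hence for each $\xi \in \omega^\omega$, the set of $p \in \delta\FIN$ that contain $C_0(\nu)$ for all $\nu \prec \xi$ is non-empty. It is a right ideal, because $\min(s \cup t) = \min s$ for $s < t$. Choose a minimal right ideal $R_\xi$ inside it. In the same way, for each $\eta \in \omega^\omega$ choose a minimal left ideal $L_\eta$ all of whose members contain $C_1(\nu)$ for all $\nu \prec \eta$. Let $p_{\xi,\eta}$ be an idempotent in $R_\xi \cap L_\eta$. Then
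\begin{equation}\label{E:products}
p_{\xi,\eta}\, p_{\xi',\eta} = p_{\xi,\eta}
\qquad \text{and} \qquad
p_{\xi,\eta}\, p_{\xi,\eta'} = p_{\xi,\eta'}.
\end{equation}

\begin{definition}
\
\begin{enumerate}
\item A set $Z \subseteq \omega^\omega \times \omega^\omega$ is \emph{small} if $Z = Z_0 \cup Z_1$, where $\{\xi : (\xi,\eta) \in Z_0\}$ is meager for every $\eta$, and $\{\eta : (\xi,\eta) \in Z_1\}$ is meager for every $\xi$.
\item A set $A \subseteq \FIN$ is \emph{large} if $Z(A) = \{(\xi,\eta) : A \in p_{\xi,\eta}\}$ is not small.
\end{enumerate}
\end{definition}

\noindent Subsets and countable unions of small sets are small. Large sets are non-empty, and since $Z(A \cup A') = Z(A) \cup Z(A')$, any finite partition of a large set has a large part.

Under the continuum hypothesis the whole plane is small, by Sierpi\'nski's classical decomposition. We will instead work under the hypothesis
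\begin{equation}\label{E:hyp}
\operatorname{non}(\mathcal{M}) < \operatorname{cov}(\mathcal{M}),
\end{equation}
which says that some non-meager subset of $\omega^\omega$ has size less than the number of meager sets needed to cover $\omega^\omega$. It holds after adding $\aleph_2$ Cohen reals~\cite[Section 11.3]{Blass}, and we will remove it by absoluteness. Cohen reals are used in a similar way in Harrington's proof of the Halpern--L\"auchli theorem and its reformulation by Lambie-Hanson and Zucker~\cite{LZ}.

\begin{lemma}\label{L:start}
Assume~\eqref{E:hyp}. Then $C_0(\seq{0}) \cap C_1(\seq{1})$ is large.
\end{lemma}

\begin{proof}
Let $O_j = \{\xi : \xi(0) = j\}$, which is homeomorphic to $\omega^\omega$. It suffices to show that $O_0 \times O_1$ is not small. Suppose it equals $Z_0 \cup Z_1$ as in the definition. Take a non-meager $P \subseteq O_0$ of size $\operatorname{non}(\mathcal{M})$. The meager sets $\{\eta : (\xi,\eta) \in Z_1\}$ for $\xi \in P$ do not cover $O_1$, so some $\eta \in O_1$ avoids them all. Then $P \times \{\eta\} \subseteq Z_0$, a contradiction.
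\end{proof}

The next lemma is the combinatorial core of the argument. It chooses a block whose $\epsilon$-end points in one direction, while committing the $\epsilon$-ends of all later blocks to another.

\begin{lemma}\label{L:step}
Let $A$ be large, let $m \in \omega$ and $\epsilon < 2$, and let $a \neq a'$ be numbers. There are a string $\nu$ with $|\nu| \geq m$, and an $s \in A \cap C_\epsilon(\nu a)$ with $\min s \geq m$, such that
\[
A \cap s^{-1}A \cap C_\epsilon(\nu a')
\]
is large.
\end{lemma}

\begin{proof}
Write points of the plane as $u = (u_0,u_1)$, and write $p_u$ for $p_{u_0,u_1}$. Call $v \in Z(A)$ \emph{good} if there are a $u \in Z(A)$ and a string $\nu$ of length at least $m$ with
\[
u_{1-\epsilon} = v_{1-\epsilon}, \qquad \nu a \prec u_\epsilon, \qquad \nu a' \prec v_\epsilon.
\]
Consider the points of $Z(A)$ that are not good and have a given $(1-\epsilon)$th coordinate. Their $\epsilon$th coordinates form a nowhere dense set. Otherwise, these coordinates would be dense above some $\nu$ of length at least $m$, so that one would extend $\nu a$ and another $\nu a'$, and the second would belong to a good point. Thus the points of $Z(A)$ that are not good form a small set, and so the good points do not.

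Let $v$ be good, with witnesses $u$ and $\nu$. By~\eqref{E:products}, the product $p_u p_v$ is $p_u$ if $\epsilon = 0$, and $p_v$ if $\epsilon = 1$. In either case it contains $A$, which means that $\{s : s^{-1}A \in p_v\} \in p_u$. The sets $A$, $C_\epsilon(\nu a)$, and $\{s : \min s \geq m\}$ also belong to $p_u$, so we can choose $s$ in the intersection of all four. Then $A \cap s^{-1}A \cap C_\epsilon(\nu a') \in p_v$.

We have assigned a pair $\seq{s,\nu}$ to each good $v$. There are only countably many pairs, so one of them is assigned to a set of points that is not small. This pair is as required.
\end{proof}

\subsection{The main construction}

\begin{definition}
A set $Y \subseteq \omega$ \emph{surrounds} $\xi \in \omega^\omega$ if for all $a \neq a'$ there are infinitely many $n$ such that $\xi(n) = a'$ and $(\xi \res n)\,a \prec \rho_w$ for some $w \in Y$.
\end{definition}

\noindent In words, the points $\rho_w$ for $w \in Y$ come arbitrarily close to $\xi$, and branch off from it in every possible way.

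\begin{theorem}\label{T:main}
For every finite coloring $d$ of $\FIN$ there are a block sequence $B$ and points $\xi_0,\xi_1 \in \omega^\omega$, with $\xi_0(0) = 0$ and $\xi_1(0) = 1$, such that $d$ is constant on $\FU(B)$ and every infinite $B$-c.e.\ set surrounds $\xi_0$ or $\xi_1$.
\end{theorem}

\begin{proof}
Fix $d$. The conclusion is a $\Sigma^1_1$ statement about $d$ and $\seq{\rho_w : w \in \omega}$, so by Mostowski's absoluteness theorem it is enough to prove it in a forcing extension. Properties (1)--(3) of Lemma~\ref{L:labels} and the density of the $\tau_n$ are arithmetical statements about the objects we have fixed, and so they remain true in any extension. We may therefore assume~\eqref{E:hyp}, with the ultrafilters $p_{\xi,\eta}$ chosen in the extension.

We build a block sequence $s_0 < s_1 < \cdots$ and large sets $A_0 \supseteq A_1 \supseteq \cdots$, and let $B = \seq{e_{s_0},e_{s_1},\ldots}$. Write $\sigma_n$ for the first $n$ blocks of $B$. For all $i,r \in \omega$, $\epsilon < 2$, and $a \neq a'$, we have the requirement
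\[
\mathcal{R}_{i,\epsilon,a,a',r} : \quad (\exists w \in W_i^B)(\exists \nu)\,\bigl[\, |\nu| \geq r \ \wedge\ \nu a \prec \rho_w \ \wedge\ \nu a' \prec \xi_\epsilon \,\bigr].
\]
List the requirements in order type $\omega$. We must show that whenever $W_i^B$ is infinite, there is an $\epsilon$ such that all the requirements with indices $i$ and $\epsilon$ are met.

\medskip
\emph{Construction.} By Lemma~\ref{L:start}, there is a large $A_0 \subseteq C_0(\seq{0}) \cap C_1(\seq{1})$ on which $s \mapsto d(e_s)$ is constant.

At stage $n$ we are given $\sigma_n$ and $A_n$. Say that $\mathcal{R}_{i,\epsilon,a,a',r}$ \emph{needs attention} if it has not yet acted, $i,r \leq n$, and $\sigma_n$ is $\epsilon$-critical for $\seq{i,k}$ for some $k \leq n$. If some requirement needs attention, the least such requirement \emph{acts}, and we take $\epsilon,a,a'$ from it. Otherwise we take $\epsilon = a = 0$ and $a' = 1$. Let $m \geq n$ be at least $N(i',k',\sigma_n)$ for all $i',k' \leq n$. Apply Lemma~\ref{L:step} to $A_n$ and $m,\epsilon,a,a'$ to obtain $\nu$ and $s$, and put
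\[
s_n = s, \qquad A_{n+1} = A_n \cap s_n^{-1}A_n \cap C_\epsilon(\nu a').
\]

The sets $A_n$ are decreasing and non-empty. So for each $\epsilon$, the strings $\nu$ such that some $A_n$ is contained in $C_\epsilon(\nu)$ are pairwise comparable. Let $\xi_\epsilon$ extend them all. Then $\xi_\epsilon(0) = \epsilon$ by the choice of $A_0$.

\medskip
\emph{Verification.} Since $s_{n+1} \in s_n^{-1}A_n$, we have $s_n < s_{n+1}$. By induction on $|F|$, using $A_{n+1} \subseteq s_n^{-1}A_n$, we have $\bigcup_{n \in F} s_n \in A_{\min F} \subseteq A_0$ for all $F \in \FIN$. Hence $d$ is constant on $\FU(B)$.

Now suppose $W_i^B$ is infinite. Then $\Gamma_{i,k}(B)$ is defined for every $k$, and by (1) of Lemma~\ref{L:labels},
\begin{equation}\label{E:eventual}
\ell_{i,k}(\sigma_n) = \Gamma_{i,k}(B) \quad \text{for all sufficiently large } n.
\end{equation}
By the choice of $m$, we also have
\begin{equation}\label{E:threshold}
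\min s_n \geq N(i,k,\sigma_n) \quad \text{for all } n \geq \max(i,k).
\end{equation}

Let $k \geq i$. By (2) of the lemma, $\ell_{i,k}(\sigma_k) = \infty$. So by~\eqref{E:eventual}, there is an $n \geq k$ such that $\ell_{i,k}(\sigma_n) = \infty$ and $\ell_{i,k}(\sigma_{n+1})$ is finite. By~\eqref{E:threshold}, case (3a) does not hold for $\sigma_n$, so $\sigma_n$ is $0$-critical or $1$-critical for $\seq{i,k}$. As $k$ was arbitrary, we can fix an $\epsilon$ such that for infinitely many $n$, the node $\sigma_n$ is $\epsilon$-critical for $\seq{i,k}$ for some $k \leq n$. Each requirement acts at most once, so every requirement $\mathcal{R}_{i,\epsilon,a,a',r}$ with these indices $i$ and $\epsilon$ eventually acts.

Say it acts at stage $n$, where $\sigma_n$ is $\epsilon$-critical for $\seq{i,k}$ and $k \leq n$. Let $\nu$ be the string chosen at that stage, so that $|\nu| \geq n \geq r$ and $\nu a' \prec \xi_\epsilon$. By (3b) and~\eqref{E:threshold}, the label $w = \ell_{i,k}(\sigma_{n+1})$ is finite and $\lambda(w) = \mu_\epsilon(s_n)$. Since $s_n \in C_\epsilon(\nu a)$, we get
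\[
\nu a \prec \tau_{\mu_\epsilon(s_n)} = \rho_w.
\]
A node with a finite label falls under case (3a). So by~\eqref{E:threshold} and induction, $\ell_{i,k}(\sigma_{n'}) = w$ for all $n' > n$. Now~\eqref{E:eventual} gives $w = \Gamma_{i,k}(B) \in W_i^B$, and the requirement is met.
\end{proof}

\subsection{Consequences}

Besides $\RT^2_2$ and $\IPT^3_2$, the theorem applies to the following consequences of Ramsey's theorem for pairs.
\begin{itemize}
\item $\TS^2$: every $c : [\omega]^2 \to \omega$ omits some color on $[Y]^2$, for some infinite $Y$.
\item $\ADS$: every linear order on $\omega$ agrees with $<$ or with $>$ on some infinite set.
\item $\PT^2_2$: for every $c : [\omega]^2 \to 2$ there are infinite sets $Y_0,Y_1$ such that all pairs $\{x,y\}$ with $x \in Y_0$, $y \in Y_1$, and $x \neq y$ have the same color.
\end{itemize}

\begin{corollary}\label{C:RT}
None of $\RT^2_2$, $\TS^2$, $\ADS$, $\PT^2_2$, and $\IPT^3_2$ is $\socred$-reducible to $\HT$.
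\end{corollary}

\begin{proof}
For each principle we give one instance, defined from the points $\rho_w$. Given any instance $d$ of $\HT$, Theorem~\ref{T:main} provides a solution $B$ and points $\xi_0,\xi_1$. So it is enough to check that our instance has no solution made up of sets that each surround $\xi_0$ or $\xi_1$.

For $x < y$, let $c(x,y) = \rho_x(n)$, where $n$ is least with $\rho_x(n) \neq \rho_y(n)$, and let $c(x,y) = 0$ if $\rho_x = \rho_y$. We use the following restatement of the definition.
\begin{itemize}
\item[$(*)$] If $Y$ surrounds $\xi$ and $a \neq a'$, then there are $x \in Y$ and $n$, both as large as we like, such that $\rho_x$ and $\xi$ first differ at $n$, with $\rho_x(n) = a$ and $\xi(n) = a'$.
\end{itemize}
(Different values of $n$ require different witnesses $x$, which is why $x$ can be taken large.) Suppose $Y$ and $Y'$ surround the same point $\xi$. Choose $x \in Y$ and $n$ as in $(*)$, and then $y > x$ in $Y'$ with $\xi \res (n+1) \prec \rho_y$. Then $\rho_x$ and $\rho_y$ first differ at $n$, where their values are $a$ and $a'$. In particular, $c(x,y) = a$.

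Taking $Y = Y'$ shows that $c$ takes every value on $[Y]^2$. So $c$ serves for $\TS^2$, and $\min(c,1)$ serves for $\RT^2_2$.

For $\ADS$, order the numbers $w$ by the lexicographic order of the $\rho_w$, breaking ties by $<$. Taking $(a,a') = (0,1)$ and then $(1,0)$ shows that on $Y$ this order agrees with neither $>$ nor $<$.

For $\PT^2_2$, use $\min(c,1)$. If $Y_0$ and $Y_1$ surround the same point, we have seen that both colors occur. Otherwise, one of them contains infinitely many $x$ with $\rho_x(0) = 0$, and the other infinitely many $y$ with $\rho_y(0) = 1$. The pair $\{x,y\}$ then has color $0$ if $x < y$, and color $1$ if $y < x$.

For $\IPT^3_2$, let $c'(x,y)$ be $c(x,y)$ if $\rho_x(0) = \rho_y(0)$, and $0$ otherwise. For $x < y < z$, let
\[
f(x,y,z) = \min\bigl(1,\ c'(x,y) + c'(x,z) + c'(y,z)\bigr).
\]
Suppose $Y_j$ surrounds $\xi_{\epsilon_j}$ for each $j < 3$, and fix $a < 2$. Using $(*)$, choose $x \in Y_0$ such that $\rho_x$ first differs from $\xi_{\epsilon_0}$ at some $n \geq 1$, with $\rho_x(n) = a$. Next choose $y > x$ in $Y_1$ such that $\rho_y$ first differs from $\xi_{\epsilon_1}$ at some $n' > n$, with $\rho_y(n') = a$. Finally choose $z > y$ in $Y_2$ with $\xi_{\epsilon_2} \res (n'+1) \prec \rho_z$. Each of the three terms in $f(x,y,z)$ equals $a$ if the two corresponding $\epsilon_j$ are equal, and $0$ if not. Two of $\epsilon_0,\epsilon_1,\epsilon_2$ are equal, so $f(x,y,z) = a$. Thus $f$ takes both values.
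\end{proof}

A solution to $\HT$ is also a solution to $\HT^{\leq n}_\ell$ for the same coloring, so this answers Question~\ref{Q:CKLZ}~(2). As our solutions are block sequences, the answer is unchanged if one imposes the apartness condition of~\cite{CKLZ}. We also obtain the following classification.

\begin{corollary}\label{C:classification}
Let $n \geq 1$ and $k \geq 2$. Then $\RT^n_k \scred \HT$ if and only if $n = 1$, and $\IPT^n_k \scred \HT$ if and only if $n \leq 2$. The same holds for $\socred$.
\end{corollary}

\begin{proof}
The negative results follow from Corollary~\ref{C:RT}, by adding unused colors and coordinates. The positive ones are known~\cite{Car18,CKLZ}. By~\eqref{E:blocks} we may assume that solutions to $\HT$ are block sequences. For $n = 1$, color $s$ by $c(\min s)$ and take the minima of the blocks. For $\IPT^2_k$, color $s$ by $c(\min s,\max s)$, and singletons arbitrarily, and take the minima of the even-numbered blocks and the maxima of the odd-numbered ones.
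\end{proof}

\section{Cohesiveness and stability}\label{S:positive}

Cholak, Jockusch, and Slaman~\cite{CJS} split Ramsey's theorem for pairs into two parts. The principle $\SRT^2_k$ is $\RT^2_k$ for colorings $c$ such that $\lim_y c(x,y)$ exists for every $x$. The principle $\COH$ says that for any functions $R_0,R_1,\ldots : \omega \to 2$ there is an infinite set that is \emph{cohesive} for them, meaning that each $R_n$ is eventually constant on it. In contrast with Corollary~\ref{C:RT}, each part separately reduces to $\HT$.

The first proof borrows from~\cite{DJSW,CKLZ} the device of coloring by a first non-zero digit modulo $3$.

\begin{proposition}\label{P:COH}
$\COH \scred \HT_3$.
\end{proposition}

\begin{proof}
For $j = \seq{n,n'}$ and $s = \{x_0 < \cdots < x_{m-1}\}$, put $x_m = x_0$ and
\[
h_j(s) = \sum_{l < m} R_n(x_l) R_{n'}(x_{l+1}) \in \mathbb{Z}/3\mathbb{Z}.
\]
For $s < t$, a direct calculation gives
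\begin{multline}\label{E:cocycle}
h_j(s \cup t) = h_j(s) + h_j(t)\\
- \bigl(R_n(\max s) - R_n(\max t)\bigr)\bigl(R_{n'}(\min s) - R_{n'}(\min t)\bigr).
\end{multline}
Let $d(s)$ be the first non-zero value among $h_0(s),\ldots,h_{\min s}(s)$, or $0$ if there is none. By~\eqref{E:blocks}, any solution to $d$ computes a block sequence $B$ such that $d$ has a constant value $v$ on $\FU(B)$.

We claim that for each $j$, we have $h_j(s) = 0$ for all $s \in \FU(B)$ with $\min s$ sufficiently large. Suppose $j$ is the least counterexample. Then for all $s \in \FU(B)$ with $\min s$ sufficiently large, $h_j(s)$ is $0$ or $v$, and there are such $s$ arbitrarily far out with $h_j(s) = v \neq 0$. Two of these, $s < t$, satisfy $R_n(\max s) = R_n(\max t)$. By~\eqref{E:cocycle}, $h_j(s \cup t) = 2v$, which is neither $0$ nor $v$. This proves the claim.

Suppose neither the set of maxima nor the set of minima of the blocks of $B$ is cohesive, as witnessed by $R_n$ and $R_{n'}$ respectively. Then there are blocks $b_0 < b_1 < b_2 < b_3$ of $B$, arbitrarily far out, with $R_{n'}(\min b_0) \neq R_{n'}(\min b_2)$ and $R_n(\max b_1) \neq R_n(\max b_3)$. For $s = b_0 \cup b_1$ and $t = b_2 \cup b_3$, equation~\eqref{E:cocycle} contradicts the claim. So one of these two $B$-computable sets is cohesive.
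\end{proof}

The second proof is a routine adaptation of the short gap coloring of Blass, Hirst, and Simpson~\cite{BHS}, included for completeness.

\begin{proposition}\label{P:SRT}
$\SRT^2_k \scred \HT_{2k}$.
\end{proposition}

\begin{proof}
Let $c$ be an instance of $\SRT^2_k$. A \emph{gap} of $s \in \FIN$ is a pair $x < y$ of consecutive elements of $s$. It is \emph{short} if $c(z,u) \neq c(z,u+1)$ for some $z \leq x$ and $u \geq y$, and \emph{very short in $s$} if this happens for some such $z$ and $u$ with $u < \max s$. Color $s$ by $c(\min s,\max s)$ (or $0$, for a singleton) together with the parity of the number of gaps that are very short in $s$. Let $\FU(B)$ be monochromatic.

Given $s \in \FU(B)$, take a block $t > s$ of $B$ such that $c(z,\cdot)$ is constant from $\min t$ on for all $z \leq \max s$. The very short gaps of $s \cup t$ are then the short gaps of $s$ and the very short gaps of $t$. Since $s \cup t$ and $t$ have the same color, $s$ has an even number of short gaps. Applying this to $b$, $b'$, and $b \cup b'$, for blocks $b < b'$ of $B$, we see that the gap between $\max b$ and $\min b'$ is not short. Hence $c(\min b,\min b') = c(\min b,\max b')$, which is the first coordinate of the color of $b \cup b'$. So the minima of the blocks form a homogeneous set for $c$.
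\end{proof}

\section{Summary and questions}

Figure~\ref{F:summary} shows the position of $\HT$ among the main principles we have considered. It is the same for $\scred$ as for $\socred$.

\begin{figure}[ht]
\[
\xymatrix{
& & \RT^{!\omega}_2 \ar@{-->}[d]|-{\times} \\
\RT^2_2 & & \HT \ar@{-->}[ll]|-{\times} \ar@{-->}[rr]|-{\times} \ar[dl] \ar[d] \ar[dr] & & \IPT^3_2 \\
& \COH & \SRT^2_2 & \IPT^2_2
}
\]
\caption{A solid arrow from $\mathsf{P}$ to $\mathsf{Q}$ indicates $\mathsf{Q} \scred \mathsf{P}$, and a crossed arrow indicates $\mathsf{Q} \nsocred \mathsf{P}$. Only relations involving $\HT$ are drawn. The crossed arrows are Corollaries~\ref{C:HT} and~\ref{C:RT}. The solid arrows are Propositions~\ref{P:COH} and~\ref{P:SRT} and the reduction from~\cite{CKLZ}.}\label{F:summary}
\end{figure}

Corollary~\ref{C:RT} applies to all the bounded versions of Hindman's theorem, but Corollary~\ref{C:HT} does not. Its proof uses sums of unbounded length, since the sums of at most $n$ blocks of a block sequence do form a slim set. The case $n = 2$ is of particular interest in view of Question 12 of Hindman, Leader, and Strauss~\cite{HLS}, which asks for a proof of that case that does not also give the full theorem.

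\begin{question}
Is $\HT^{\leq 2}_k \socred \RT^{!\omega}_2$ for every $k$?
\end{question}

Although Theorem~\ref{T:main} is a theorem of $\mathsf{ZFC}$, our proof of it passes through a forcing extension, and it gives little information about the complexity of the block sequence it produces.

\begin{question}
Is there a direct proof that $\RT^2_2 \nsocred \HT$, using neither ultrafilters nor absoluteness? In which subsystems of second-order arithmetic is Theorem~\ref{T:main} provable?
\end{question}

\begin{thebibliography}{99}

\bibitem{BBH} V. Bergelson, A. Blass, and N. Hindman, \emph{Partition theorems for spaces of variable words}, Proc. London Math. Soc. (3) 68 (1994), 449--476.

\bibitem{Blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BHS} A. R. Blass, J. L. Hirst, and S. G. Simpson, \emph{Logical analysis of some theorems of combinatorics and topological dynamics}, Contemp. Math. 65 (1987), 125--156.

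\bibitem{BKT} M. Boja\'nczyk, E. Kopczy\'nski, and S. Toru\'nczyk, \emph{Ramsey's theorem for colors from a metric space}, Semigroup Forum 85 (2012), 182--184.

\bibitem{Car18} L. Carlucci, \emph{A weak variant of Hindman's Theorem stronger than Hilbert's Theorem}, Arch. Math. Logic 57 (2018), 381--389.

\bibitem{CarBlog} L. Carlucci, \emph{A variant of Hindman's Theorem implying $\ACA'$}, in Logic Blog 2017 (A. Nies, ed.), arXiv:1804.05331.

\bibitem{CKLZ} L. Carlucci, L. A. Ko{\l}odziejczyk, F. Lepore, and K. Zdanowski, \emph{New bounds on the strength of some restrictions of Hindman's Theorem}, Computability 9 (2020), 139--153; arXiv:1701.06095.

\bibitem{CZ} L. Carlucci and K. Zdanowski, \emph{The strength of Ramsey's theorem for coloring relatively large sets}, J. Symb. Log. 79 (2014), 89--102.

\bibitem{CJS} P. A. Cholak, C. G. Jockusch, and T. A. Slaman, \emph{On the strength of Ramsey's theorem for pairs}, J. Symb. Log. 66 (2001), 1--55.

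\bibitem{Corral} C. Corral, O. Guzm\'an, C. L\'opez-Callejas, P. Memarpanahi, P. Szeptycki, and S. Todor\v{c}evi\'c, \emph{Infinite dimensional sequential compactness: sequential compactness based on barriers}, preprint, 2023.

\bibitem{Dzh15} D. D. Dzhafarov, \emph{Cohesive avoidance and strong reductions}, Proc. Amer. Math. Soc. 143 (2015), 869--876.

\bibitem{Dzh16} D. D. Dzhafarov, \emph{Strong reductions between combinatorial principles}, J. Symb. Log. 81 (2016), 1405--1431; arXiv:1504.01405.

\bibitem{DH} D. D. Dzhafarov and J. L. Hirst, \emph{The polarized Ramsey's theorem}, Arch. Math. Logic 48 (2009), 141--157.

\bibitem{DJSW} D. D. Dzhafarov, C. G. Jockusch, R. Solomon, and L. B. Westrick, \emph{Effectiveness of Hindman's theorem for bounded sums}, Lecture Notes in Comput. Sci. 10010 (2017), 134--142.

\bibitem{DM} D. D. Dzhafarov and C. Mummert, \emph{Reverse Mathematics: Problems, Reductions, and Proofs}, Springer, 2022.

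\bibitem{DPSW} D. D. Dzhafarov, L. Patey, R. Solomon, and L. B. Westrick, \emph{Ramsey's theorem for singletons and strong computable reducibility}, Proc. Amer. Math. Soc. 145 (2017), 1343--1355.

\bibitem{FKK} R. Filip\'ow, K. Kowitz, and A. Kwela, \emph{Kat\v{e}tov order between Hindman, Ramsey, van der Waerden and summable ideals}, arXiv:2307.06881.

\bibitem{GP} F. Galvin and K. Prikry, \emph{Borel sets and Ramsey's theorem}, J. Symb. Log. 38 (1973), 193--198.

\bibitem{Hindman} N. Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A 17 (1974), 1--11.

\bibitem{HLS} N. Hindman, I. Leader, and D. Strauss, \emph{Open problems in partition regularity}, Combin. Probab. Comput. 12 (2003), 571--583.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech Compactification}, 2nd ed., de Gruyter, 2012.

\bibitem{HR} D. R. Hirschfeldt and S. C. Reitzes, \emph{Thin set versions of Hindman's Theorem}, arXiv:2203.08658.

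\bibitem{LZ} C. Lambie-Hanson and A. Zucker, \emph{Polish space partition principles and the Halpern--L\"auchli theorem}, arXiv:2209.04859.

\bibitem{LP} L. Liu and L. Patey, \emph{Hindman's theorem does not code $\emptyset^{(\omega)}$ in one application}, arXiv:2607.17666.

\bibitem{MP} B. Monin and L. Patey, \emph{$\Pi^0_1$-encodability and omniscient reductions}, Notre Dame J. Form. Log. 60 (2019), 1--12.

\bibitem{Nichols} D. Nichols, \emph{Strong reductions between relatives of the stable Ramsey's theorem}, arXiv:1711.06532.

\bibitem{PR} P. Pudl\'ak and V. R\"odl, \emph{Partition theorems for systems of finite subsets of integers}, Discrete Math. 39 (1982), 67--73.

\bibitem{Taylor} A. D. Taylor, \emph{A canonical partition relation for finite subsets of $\omega$}, J. Combin. Theory Ser. A 21 (1976), 137--146.

\end{thebibliography}

\end{document}
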